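\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\disc}{disc}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{On cubic threefolds which attain the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15; Secondary 11G25, 14J30, 14K30}

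\begin{abstract}
For every prime $p\ne 3$ we construct a smooth cubic threefold over
$\F_p$ whose numbers of points and of lines over $\F_{p^2}$ both attain
the Weil upper bound. In particular, superspecial cubic threefolds
exist in all these characteristics. We also show that the Weil bound
for cubic threefolds is asymptotically sharp, in both directions, over
all finite fields of characteristic at least five.
\end{abstract}

\maketitle

\section{Introduction}

The number of points on a smooth cubic threefold $X$ over $\F_q$
differs from $\#\PP^3(\F_q)$ by at most $10q^{3/2}$. The difference is
governed by the intermediate Jacobian $J(X)$, an abelian fivefold, and
if the bound is attained over $\F_{p^2}$ then $J(X)$ is superspecial,
that is, geometrically a product of supersingular elliptic curves. One
would like to know whether this happens in every characteristic, and
how nearly the bound is attained over other fields.

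The corresponding questions for curves go back to Serre and Ekedahl.
Ibukiyama \cite{ibukiyama} showed that, for each odd $p$, some curve of
genus three attains the Weil bound over $\F_{p^2}$. Over an arbitrary
finite field, Lauter and Serre \cite{lauter} showed that some curve of
genus three comes within a bounded distance of one of the two ends of
the Weil interval. Ekedahl \cite{ekedahl} asked for superspecial curves
of genus four and five; see \cite{ohashi} for recent work on his
question. Among cubic threefolds, the Fermat cubic is superspecial when
$p\equiv 2 \bmod 3$, and the Klein cubic is superspecial when $p$ is
inert in $\Q(\sqrt{-11})$. Both are studied by Debarre, Laface and
Roulleau \cite{dlr}, who bound the number of lines on a cubic threefold
over a finite field. No finite list of examples with complex
multiplication can account for all $p$. Moreover, cubic threefolds have
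only ten moduli, while the superspecial locus is a finite subset of the
fifteen-dimensional space $\mathcal A_5$, so a dimension count offers
no help.

We use instead a two-parameter family of cubics whose intermediate
Jacobians are dense in a Shimura surface. Its members carry an action
of the alternating group $A_4$, and $J(X)$ is geometrically isogenous
to $E^3\times E'^2$ for two independently varying elliptic curves. Over
the complex numbers, Hartlieb \cite{hartlieb} showed that such a family
with $A_4$-action gives a special subvariety of $\mathcal A_5$. Earlier,
van Geemen and Yamauchi \cite{vgy} had studied a pencil with
$A_5$-action, whose intermediate Jacobians are isogenous to fifth
powers of elliptic curves. The work here lies in controlling
smoothness, fields of definition and twists in every characteristic.

In Section \ref{secfamily} we write down the family and compute its
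zeta function (Proposition \ref{propcount}). In Section \ref{secmax} we
locate suitable supersingular parameters and prove the main result,
Theorem \ref{thmain}: for every prime $p\neq3$, there is a smooth cubic
threefold over $\F_p$ which has exactly
\[
1+p^2+p^4+p^6+10p^3
\]
points over $\F_{p^2}$. Its Fano surface of lines attains the Weil
bound as well. The idea of fixing the sign of Frobenius over $\F_{p^2}$
by descending to $\F_p$ is taken from \cite{ibukiyama}.

Section \ref{secdefect} treats an arbitrary $q$ prime to $6$. Theorem
\ref{thdefect} gives an analogue of the result of Lauter and Serre,
and shows that each end of the Weil interval can be approached to
within $O_\epsilon(q^{7/6+\epsilon})$. We do not settle the case $p=3$,
and for nonsquare $q$ we do not show that the upper end can be
approached to within $O(q)$; see Remarks \ref{remthree} and
\ref{remsign}.

\section{Background and notation}

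For odd $q$, we let $\chi$ be the quadratic character of $\F_q$, with
$\chi(0)=0$. If $C/\F_q$ is a smooth projective curve, then
$t(C)=q+1-\#C(\F_q)$. A squarefree binary form $f$ of even degree
defines a double cover $C: y^2=f$ of $\PP^1$, and
$t(C)=-\sum_{\PP^1(\F_q)}\chi(f)$. Its twist by $\kappa\in\F_q^\times$
is the curve $y^2=\kappa f$.

\subsection{Cubic threefolds}\label{subseccubic}

Let $X\subset\PP^4$ be a smooth cubic over $\F_q$, let $F(X)$ be its
surface of lines, and let $J(X)$ be the Albanese variety of $F(X)$. Let
$\pi_1,\dots,\pi_{10}$ be the Frobenius eigenvalues of $J(X)$, and set
$t(X)=\sum\pi_i$. The eigenvalues on $H^3(X)$ are the $q\pi_i$, and
those on $H^2(F(X))$ are the $\pi_i\pi_j$ with $i<j$
\cite[Sec.\ 4]{dlr}. Thus
\begin{align}
\#X(\F_q)&=1+q+q^2+q^3-q\,t(X),\label{eqpoints}\\
\#F(X)(\F_q)&=1+q^2-(1+q)\,t(X)+\sum_{i<j}\pi_i\pi_j.\label{eqlines}
\end{align}
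Since $|\pi_i|=\sqrt q$, both numbers attain their Weil upper bounds
exactly when every $\pi_i$ equals $-\sqrt q$.

\subsection{Elliptic curves}\label{subsecell}

We use two facts from Waterhouse \cite[Ch.\ 4]{waterhouse}. First, for
each $p$ there is a supersingular elliptic curve over $\F_p$ whose ring
of $\F_p$-endomorphisms is $\Z[\pi]$, where the Frobenius $\pi$
satisfies $\pi^2=-p$. Second, suppose $t$ is prime to $q$ and $t^2<4q$,
and let $\pi$ be a root of $T^2-tT+q$. For each order $\mathcal O$ of
$\Q(\pi)$ containing $\pi$, the number of elliptic curves over $\F_q$
with trace $t$ and endomorphism ring $\mathcal O$ is the class number
of $\mathcal O$.

Now let $k$ be a field in which $6$ is invertible. If
$AB(4A+27B)\neq0$, let
\[
E(A,B):\quad y^2=x^3+A(x-B)^2 .
\]
The cubic on the right has discriminant $-A^2B^3(4A+27B)$, and the
points with $x=0$ generate a subgroup of order three, which we call the
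\emph{standard} subgroup. Every elliptic curve over $k$ with $j\ne0$,
together with a $k$-rational subgroup of order three, has this form.
The quotient of $E(A,B)$ by its standard subgroup is $E(-27A,4A+27B)$,
and the $3$-torsion of the former maps onto the standard subgroup of
the latter \cite{top}. An isomorphism which respects standard subgroups
has the form $(x,y)\mapsto(u^2x,u^3y)$. Hence the pair is determined
over $\bar k$ by $B/A$, it determines $B/A$, and its only automorphisms
are $\pm1$.

\section{Cubic threefolds with split intermediate Jacobian}
\label{secfamily}

\subsection{Pencils of Markoff surfaces}

Let $k$ be a field in which $2$ is invertible. Let $l_0,l_1,l_2$ be
pairwise independent linear forms in two variables $u,v$, and let $c$
be a cubic form in $u,v$. Put
\[
L=l_0l_1l_2,\qquad d=c+4L,
\]
and suppose that the sextic $cd$ is squarefree. Then $c$, $d$ and $L$
are pairwise coprime. Consider the cubic threefold
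\begin{equation}\label{eqX}
X:\quad x_0x_1x_2+l_0x_0^2+l_1x_1^2+l_2x_2^2+c=0,
\end{equation}
together with the curve of genus two and the three elliptic curves
\begin{equation}\label{eqcurves}
C:\ y^2=cd,\qquad\qquad E_i:\ y^2=-l_id .
\end{equation}

\begin{lemma}\label{lemsmooth}
The threefold $X$ is smooth.
\end{lemma}

\begin{proof}
Write $\nabla$ for the gradient in $u,v$. At a singular point we have,
with indices taken modulo $3$,
\[
x_{i+1}x_{i+2}+2l_ix_i=0\quad\text{for all }i,\qquad\qquad
\sum x_i^2\nabla l_i+\nabla c=0 .
\]
If all $x_i$ vanish, then $(u:v)$ is a multiple root of $c$. If exactly
one $x_i$ is nonzero, then $l_i=0$, and \eqref{eqX} gives $c=0$. So
$u=v=0$, and the last equation reads $x_i^2\nabla l_i=0$, which is
absurd. The first three equations do not allow exactly two $x_i$ to be
nonzero. Finally, suppose that $m=x_0x_1x_2\neq0$. Then
$l_ix_i^2=-m/2$ for each $i$, and multiplying these gives $m=-8L$. Thus
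$x_i^2=4L/l_i$. Equation \eqref{eqX} becomes $d=0$ and the last
equation becomes $\nabla d=0$, so that $(u:v)$ is a multiple root of
$d$. Each case is impossible.
\end{proof}

For fixed $(u,v)$, equation \eqref{eqX} defines an affine surface of
Markoff type. The count of points on such a surface is due to Carlitz
\cite{carlitz}; we include it in the next proof.

\begin{proposition}\label{propcount}
If $k=\F_q$, then $J(X)$ is isogenous over $k$ to
$\Jac(C)\times E_0\times E_1\times E_2$.
\end{proposition}

\begin{proof}
Fix $(u,v)\ne(0,0)$ in $k^2$, and let $n$ be the number of solutions
$(x_0,x_1,x_2)\in k^3$ of \eqref{eqX}. At most one $l_i$ vanishes, so
we may assume $l_1l_2\neq0$. For $x_0\in k$, put $D=x_0^2-4l_1l_2$ and
$e=l_0x_0^2+c$. The equation $l_1x_1^2+x_0x_1x_2+l_2x_2^2=-e$ has
$q-\chi(D)$ solutions if $De\neq0$, it has $q+(q-1)\chi(D)$ solutions
if $e=0$, and it has $q+q\chi(-l_1e)$ solutions if $D=0$. Since
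$\sum_{x_0}\chi(D)=-1$,
\[
n=q^2+1+q\sum_{x_0:\,e=0}\chi(D)+q\sum_{x_0:\,D=0}\chi(-l_1e).
\]
If $D=0$ then $e=d$, so the second sum is
\[
(1+\chi(l_1l_2))\chi(-l_1d)=\chi(-l_1d)+\chi(-l_2d).
\]
If $l_0\neq0$ and $e=0$ then $D=-d/l_0$, so the first sum is
\[
(1+\chi(-l_0c))\chi(-l_0d)=\chi(-l_0d)+\chi(cd).
\]
If $l_0=0$, then $c=d\neq0$; the first sum is empty, whereas
$\chi(-l_0d)+\chi(cd)=1$. Therefore
\[
n=q^2+1+q\Big(\chi(cd)+\sum_i\chi(-l_id)\Big),
\]
except that $q$ must be subtracted at each of the three roots of $L$.
The locus $u=v=0$ in $X$ is a triangle of lines, with $3q$ points.
Summing over $(u:v)\in\PP^1(k)$ and comparing with \eqref{eqpoints}, we
find
\[
t(X)=t(C)+t(E_0)+t(E_1)+t(E_2).
\]
This holds over every finite extension of $k$, and Tate's isogeny
theorem \cite{tate} completes the proof.
\end{proof}

\subsection{An automorphism of order three}\label{subsecthree}

Suppose that $6$ is invertible in $k$, and let $\zeta\in\bar k$ be a
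primitive cube root of unity. Let $R$ be an \'etale quadratic
$k$-algebra, with trace $\Tr$ and norm $\Nm$. We take $R$ as the plane
with coordinates $u,v$, and write $z,\bar z$ for the linear forms given
by the two $k$-algebra maps $R\to\bar k$. Set
\[
l_i=\zeta^iz+\zeta^{-i}\bar z,\qquad\text{so that}\qquad
l_0=\Tr(z),\quad L=\Tr(z^3).
\]

Let $\xi,\theta\in R^\times$ be such that none of $\xi$, $\theta$ and
$\xi\theta$ lies in $k$. There are then unique
$\lambda,\mu\in k^\times$ with
\begin{equation}\label{eqlambda}
\lambda\xi-\mu\xi\theta=4 .
\end{equation}
Put $d=\lambda\Tr(\xi z^3)$ and $c=\mu\Tr(\xi\theta z^3)$, so that
$d=c+4L$. These two cubics are squarefree because $\xi$ and $\theta$
are units, and they are coprime because they span the same space as
$z^3$ and $\bar z^3$. Hence \eqref{eqX} defines a smooth cubic
threefold, which we call $X(\xi,\theta)$. The curves
\begin{equation}\label{eqsymcurves}
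C:\ y^2=\lambda\mu\Tr(\xi z^3)\Tr(\xi\theta z^3),\qquad
E_0:\ y^2=-\lambda\Tr(z)\Tr(\xi z^3)
\end{equation}
are defined over $k$. The substitution
$\sigma:(z,\bar z)\mapsto(\zeta z,\zeta^{-1}\bar z)$ fixes $c$ and $d$
and permutes the $l_i$ cyclically. So if $k'/k$ is an extension of
finite fields such that the $l_i$ are defined over $k'$, then the $E_i$
are isomorphic over $k'$, and Proposition \ref{propcount} gives
\begin{equation}\label{eqsplit}
J(X(\xi,\theta))\sim\Jac(C)\times E_0^3\qquad\text{over }k'.
\end{equation}
Geometrically, $E_0$ depends only on $\xi$ and $C$ depends only on
$\theta$. This lets us impose conditions on the two factors separately.

\section{The Weil bound over $\F_{p^2}$}\label{secmax}

The Fermat cubic will take care of the primes $p\equiv2\bmod3$. For the
remaining primes we apply Section \ref{subsecthree} with $k=\F_p$ and
$R=\F_{p^2}$.

\subsection{Supersingular parameters}

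Throughout this subsection $p\equiv1\bmod3$. Thus $\zeta\in\F_p$, the
element $-3$ is a square in $\F_p$, and the elliptic curve with $j=0$
is ordinary.

\begin{lemma}\label{lemxi}
There is a $\xi\in\F_{p^2}\smallsetminus\F_p$ such that
$y^2=\Tr(z)\Tr(\xi z^3)$ is supersingular.
\end{lemma}

\begin{proof}
Take a supersingular curve over $\F_p$ whose ring of
$\F_p$-endomorphisms is $\Z[\pi]$, with $\pi^2=-p$. It has an even
number of points, and $\pi-1$ is not divisible by $2$, so it has
exactly one rational point of order two. Write it as $y^2=v\,g(u,v)$.
The binary cubic $g$ has exactly one rational root, so $\disc g$ is not
a square. Up to a square, the Hessian of $g$ has discriminant
$-3\disc g$, and so it is a product of conjugate linear forms
$z,\bar z$ over $\F_{p^2}$. A binary cubic is a linear combination of
the cubes of the factors of its Hessian; thus $g=\Tr(\xi z^3)$ for some
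$\xi$. After rescaling $z$ we may assume $v=\Tr(z)$. Since $v$ does not
divide $g$, we have $\xi\notin\F_p$.
\end{proof}

The curve $C$ belongs to the family
\[
C_a:\quad y^2=w^6+aw^3+1\qquad(a\neq\pm2),
\]
whose superspecial members were studied in \cite{iko}. We need one with
a particular rationality property.

\begin{lemma}\label{lema}
There is an $a\in\F_{p^2}^\times$ such that $a^p=-a$, the element
$a^2-4$ is a nonzero square in $\F_p$, and $C_a$ is superspecial.
\end{lemma}

\begin{proof}
We work over $\bar\F_p$. Put $s=w+1/w$ and $f_a(s)=s^3-3s+a$. The two
involutions of $C_a$ above $w\mapsto1/w$ have quotients
$y^2=(s\pm2)f_a(s)$. Let
\[
\mathcal E_a:\quad y^2=(s+2)f_a(s),
\]
with origin at $s=-2$. The other quotient is isomorphic to
$\mathcal E_{-a}$, and there is an isogeny
$\Jac(C_a)\to\mathcal E_a\times\mathcal E_{-a}$ of degree four.

The substitution $x=(a-2)/(s+2)$ identifies $\mathcal E_a$ with
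$E(9,(a-2)/3)$, for which $B/A=(a-2)/27$. By Section \ref{subsecell},
every elliptic curve with $j\ne0$ and a subgroup of order three is
isomorphic to $\mathcal E_a$, with its standard subgroup, for a unique
$a$. Moreover, division by that subgroup is an isogeny
$\phi_a:\mathcal E_a\to\mathcal E_{-a}$ which maps $\mathcal E_a[3]$
onto the standard subgroup. The points of order two on $\mathcal E_a$
are the roots of $f_a$, and $\phi_a$ acts on them by $s\mapsto-s$.
Indeed, it suffices to check this when $a$ is an indeterminate. Then
$f_a$ is irreducible with nonsquare discriminant $27(4-a^2)$, so its
Galois group is $S_3$, and there is only one equivariant bijection
between the roots of $f_a$ and those of $f_{-a}$.

Now let $E$ be the reduction, at a prime above $p$, of an elliptic
curve with endomorphism ring $\Z[\nu]$, where $\nu^2=-3p$. As $p$
ramifies in $\Q(\nu)$, the curve $E$ is supersingular, and so
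$j(E)\neq0$. The groups $E[2]$ and $E[3]$ are free of rank one over
$\Z[\nu]/2$ and $\Z[\nu]/3$. Hence $\nu$ acts on the points of order
two as a transposition, and $G=\nu(E[3])=E[3]\cap\ker\nu$ has order
three. Identify $(E,G)$ with $\mathcal E_a$ and its standard subgroup.
An isogeny of degree $p$ between supersingular curves is inseparable,
so $\nu$ factors as
\[
\mathcal E_a\xrightarrow{\ \phi_a\ }\mathcal E_{-a}
\xrightarrow{\ \mathrm{Frob}\ }\mathcal E_{-a^p}
\xrightarrow{\ \iota\ }\mathcal E_a
\]
with $\iota$ an isomorphism. Since $\nu(E[3])=G$, the map $\iota$
respects standard subgroups. Therefore $a^p=-a$ and $\iota=\pm1$.

It follows that $s\mapsto-s^p$ is a transposition of the roots of
$f_a$. If $V$ is the product of the three differences of these roots,
then $(-1)^3V^p=-V$, so $V\in\F_p^\times$. As $V^2=-27(a^2-4)$, the
element $a^2-4$ is a nonzero square. Both $\mathcal E_a$ and
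$\mathcal E_{-a}$ are supersingular and $p$ is odd, so $C_a$ is
superspecial. Finally $a\neq0$, since $C_0$ covers the ordinary curve
$y^2=x^3+1$.
\end{proof}

\subsection{Maximal cubic threefolds}

\begin{theorem}\label{thmain}
Let $p\neq3$ be a prime. There is a smooth cubic threefold $X$ over
$\F_p$ such that Frobenius on $J(X)$ has characteristic polynomial
$(T^2+p)^5$. Consequently:
\begin{enumerate}
\item $\#X(\F_{p^2})=1+p^2+p^4+p^6+10p^3$;
\item $X$ contains exactly $p^4+10p^3+45p^2+10p+1$ lines defined over
$\F_{p^2}$;
\item $J(X)$ is superspecial.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to find $X/\F_p$ such that every Frobenius eigenvalue of
$J(X)$ over $\F_{p^2}$ is $-p$. The characteristic polynomial over
$\F_p$ is then a power of $T^2+p$, and (a) and (b) follow from
\eqref{eqpoints} and \eqref{eqlines}. The Frobenius endomorphism over
$\F_{p^2}$ is semisimple, hence equal to $-p$. So $F^2M=pM$ for the
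Dieudonn\'e module $M$ of $J(X)$, that is, $FM=VM$, and (c) follows
from Oort's criterion \cite{oort}.

Suppose $p\equiv2\bmod3$, and let $X$ be the Fermat cubic. By
\cite{weil}, each eigenvalue on $H^3(X)$ over $\F_{p^2}$ is $-p^{-2}$
times a product of five cubic Gauss sums. Each of these sums equals $p$,
by Stickelberger's theorem. The eigenvalues of $J(X)$ are thus $-p$.

Now suppose $p\equiv1\bmod3$. Take $\xi$ and $a$ from Lemmas
\ref{lemxi} and \ref{lema}, let $e\in\F_p^\times$ satisfy $e^2=a^2-4$,
and put $\theta=a^2+ea$. Then $\theta\notin\F_p$ and
\[
\Tr\theta=2a^2,\qquad \Nm\theta=4a^2 .
\]
Since $a\notin\F_p$, the norm of $\theta$ is not a square in $\F_p$, so
$\theta$ is not a square in $\F_{p^2}$. As $\bar\theta\neq\pm\theta$,
the elements $\xi\theta$ and $\xi\bar\theta$ do not both lie in $\F_p$.
After changing the sign of $e$ if necessary, we may therefore form
$X=X(\xi,\theta)$. Conjugation fixes $l_0$ and $c$ and exchanges $l_1$
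with $l_2$. By taking $x_1,x_2$ to be conjugate linear forms over
$\F_{p^2}$, we obtain a model of $X$ over $\F_p$.

We apply \eqref{eqsplit} with $k'=\F_{p^2}$. The curve $E_0$ is
supersingular and defined over $\F_p$, and $p\ge5$. So its trace over
$\F_p$ is zero, and its Frobenius over $\F_{p^2}$ is $-p$.

Over $\F_{p^2}$, with $w=z/\bar z$, the curve $C$ has the equation
\begin{equation}\label{eqC}
y^2=\lambda\mu\,(\xi w^3+\bar\xi)(\xi\theta w^3+\bar\xi\bar\theta).
\end{equation}
It is geometrically isomorphic to $C_a$, because
$(\Tr\theta)^2/\Nm\theta=a^2$. Since it is superspecial, the Frobenius
endomorphism of its Jacobian over $\F_{p^2}$ has the same kernel as
multiplication by $p$. It therefore equals $p\epsilon$, where
$\epsilon$ is an automorphism of the polarized Jacobian. For any
$\eta\in\F_{p^2}^\times$, the element $-\bar\eta/\eta=-\eta^{p-1}$ is a
cube, as $3$ divides $p-1$. So all six Weierstrass points of
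\eqref{eqC} are rational over $\F_{p^2}$, and $\epsilon$ is trivial on
the $2$-torsion. By Torelli's theorem, $\epsilon$ is induced by an
automorphism of $C$. This automorphism fixes every Weierstrass point,
and so $\epsilon=\pm1$.

It remains to determine the sign. The leading coefficient
$\lambda\mu\xi^2\theta$ in \eqref{eqC} is not a square in $\F_{p^2}$,
and neither is its conjugate, the constant coefficient. Thus $C$ has no
$\F_{p^2}$-point above $w=0$ or $w=\infty$, and $w\mapsto\zeta w$ acts
freely on $C(\F_{p^2})$. Hence
\[
0\equiv\#C(\F_{p^2})=p^2+1-4p\epsilon\equiv2-\epsilon\pmod 3,
\]
and $\epsilon=-1$.
\end{proof}

\begin{corollary}
Let $q=p^{2n}$ with $p\neq3$. Some smooth cubic threefold over $\F_q$
attains the upper Weil bound for the number of points if $n$ is odd,
and the lower Weil bound if $n$ is even. \qed
\end{corollary}

\begin{remark}\label{remthree}
The cubics \eqref{eqX} cannot attain the bound over $\F_9$. If one did,
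Proposition \ref{propcount} would produce a superspecial curve of genus
two in characteristic three, and there is no such curve \cite{iko}.
\end{remark}

\section{Other finite fields}\label{secdefect}

In this section $k=\F_q$, with $q$ prime to $6$. We apply Section
\ref{subsecthree} to $R=k[\omega]=k[T]/(T^2+T+1)$, for which the forms
$l_i=\Tr(\omega^iz)$ are defined over $k$. Put
$\delta=\omega-\omega^2$, so that $\delta^2=-3$, and write
$\im(x+y\delta)=y$ for $x,y\in k$.

\subsection{Prescribing the elliptic factors}

Call an elliptic curve $E/k$ \emph{admissible} if $j(E)\neq0$, if $E$
has a $k$-rational subgroup of order three, and if $E$ has an equation
$y^2=g(x)$ in which $g$ is a monic cubic that splits over $k$ and whose
discriminant is a fourth power. The last condition does not depend on
the choice of equation.

\begin{lemma}\label{lemparam}
Let $E$ be admissible.
\begin{enumerate}
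\item There is a cube $\xi\in R^\times$ with $\im\xi\neq0$ such that
$E$ is isomorphic to
\[
y^2=-6\Nm(\xi)\im(\xi)\Tr(z)\Tr(\xi z^3).
\]
\item There is a $\theta\in R^\times$ with $\im\theta\neq0$ such that
$E^2$ is isogenous to the Jacobian of
\[
y^2=6\im(\theta)\Tr(z^3)\Tr(\theta z^3).
\]
\end{enumerate}
For the elements constructed, the class of $\xi$ modulo $k^\times$
determines $j(E)$, and the class of $\theta$ leaves at most two
possibilities for $j(E)$.
\end{lemma}

\begin{proof}
(a) Write $g=\prod(x-e_i)$ with $e_0+e_1+e_2=0$, and order the roots so
that $-V$ is a square, where $V=\prod(e_i-e_{i+1})$. There is an
$\alpha\in R$ with $e_i=\Tr(\omega^i\alpha)$ for all $i$. One has
\[
\sum e_i^2=6\Nm\alpha,\qquad V=18\im(\alpha^3),\qquad
\sum e_il_i=3\Tr(\bar\alpha z).
\]
As $j(E)\neq0$, the first identity shows that $\alpha$ is a unit. Let
$\xi=\alpha^3$. After replacing $z$ by $z/\alpha$ and discarding square
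factors, the curve in (a) becomes $y^2=-V(\sum e_il_i)\,l_0l_1l_2$. The
affine line $\sum e_il_i=1$ is parametrized by
$l_i=(e_{i+1}-e_{i+2})(x-e_i)/V$, and along it $l_0l_1l_2=g(x)/V^2$.
So the curve is $E$. Multiplying $\xi$ by a scalar does not change this
curve.

(b) By Section \ref{subsecell}, $E$ is a twist of $y^2=h(x)$, where
$h=x^3+A(x-4)^2$ for some $A\in k^\times$. Twisting by $\tau$
multiplies the roots by $\tau$, and the product of their differences by
$\tau^3$. Since $E$ is admissible, it follows that $E$ is the twist by
one of the two square roots of $\disc h=-256A^2(A+27)$. We may
therefore write $A=-27(1+3m^2)$ with $m\in k^\times$, and choose the
sign of $m$ so that $E$ is $y^2=-Am\,h(x)$.

Let $\beta=1+m\delta$ and $\theta=\beta^2$. Then $\Nm\beta=-A/27$ and
$\im\theta=2m$. For $z=x+\delta$,
\begin{equation}\label{eqh}
\tfrac14\Tr(\beta z^3)\Tr(\bar\beta z^3)
=x^2(x^2-9)^2-81m^2(x^2-1)^2=h(x^2+3).
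\end{equation}
If $U+3\in k$ is a root of $h$, then $U(U-9)^2=81m^2(U-1)^2$, and so
$U$ is a square in $k$. Hence $\Tr(\beta z_0^3)=0$ for some nonzero
$z_0\in R$. Then $\beta z_0^3\in k^\times\delta=k^\times\delta^3$, and
so $\beta\in k^\times b^3$ for some $b\in R^\times$. After replacing
$z$ by $\bar bz$ and discarding square factors, \eqref{eqh} turns the
curve in (b) into
\[
y^2=-Am\,h(x^2+3).
\]
Its quotient by $z\mapsto-\bar z$, that is, by $x\mapsto-x$, is $E$.
This involution and $z\mapsto\omega z$ generate a group $S_3$ of
automorphisms over $k$. The element of order three has four fixed
points, so its quotient is rational. Thus $\Q[S_3]$ acts on the
Jacobian through $\mathrm M_2(\Q)$, and the Jacobian is isogenous to
$E^2$. Finally, the class of $\theta=1-3m^2+2m\delta$ leaves at most
two possibilities for $m$, and $m$ determines $j(E)$.
\end{proof}

\begin{proposition}\label{proptwist}
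Let $E$ and $E'$ be admissible. Let $\xi$ be attached to $E$ by Lemma
\ref{lemparam}(a), and let $\theta$ be attached to $E'$ by Lemma
\ref{lemparam}(b). Suppose that
\[
\kappa=6\im(\xi)\im(\theta)\im(\xi\theta)
\]
is nonzero. Then $X=X(\xi,\theta)$ is a smooth cubic threefold over
$k$, and $J(X)$ is isogenous to the twist of $E^3\times E'^2$ by
$\kappa$. In particular,
\[
t(X)=\chi(\kappa)\big(3t(E)+2t(E')\big).
\]
\end{proposition}

\begin{proof}
The solution of \eqref{eqlambda} is
\[
\lambda=\frac{4\im(\xi\theta)}{\Nm(\xi)\im(\theta)},\qquad
\mu=\frac{4\im(\xi)}{\Nm(\xi)\im(\theta)} .
\]
Modulo squares, $\lambda=6\kappa\Nm(\xi)\im(\xi)$ and
$\lambda\mu=6\kappa\im(\theta)$. Since $\xi$ is a cube, it can be
absorbed into $z$ in the equation of $C$. The curves $E_0$ and $C$ of
\eqref{eqsymcurves} are therefore the twists by $\kappa$ of the curves
of Lemma \ref{lemparam}. Now apply \eqref{eqsplit}.
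\end{proof}

Call an integer $t$ \emph{admissible} if it is prime to $q$, if
$t\equiv q+1\bmod48$, and if $4q-t^2>64$. Among any $96$ consecutive
integers, at least one satisfies the first two conditions.

\begin{lemma}\label{lemsupply}
If $t$ is admissible, then there is an admissible elliptic curve of
trace $t$ with $j\ne 0,1728$. For each $\eta>0$, the number of
$j$-invariants of such curves is $\gg_\eta(4q-t^2)^{1/2-\eta}$.
\end{lemma}

\begin{proof}
Let $\pi$ be a root of $T^2-tT+q$. Let $r=4$ if $q\equiv1\bmod4$, and
let $r=2$ otherwise. Then $(\pi-1)/r$ has integral trace and norm, and
generates an order $\mathcal O$ of discriminant $(t^2-4q)/r^2<-4$. Let
$E$ have trace $t$ and endomorphism ring $\mathcal O$. Then
$j(E)\neq0,1728$, the group $E(k)$ has order divisible by three, and
$E[r]\subset E(k)$. In particular the cubic $g$ splits, and its
discriminant is a square. If $q\equiv3\bmod4$, every square in $k$ is a
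fourth power. If $q\equiv1\bmod 4$, the rationality of $E[4]$ implies
that all differences of roots of $g$ are squares. In either case $E$ is
admissible. Nonisomorphic curves of this kind have distinct
$j$-invariants, since $t\neq0$. The lemma now follows from Section
\ref{subsecell} and Siegel's lower bound for class numbers.
\end{proof}

Note that the $j$-invariant of such a curve determines $|t|$.

\subsection{Distance from the Weil bound}

Recall that $|t(X)|\le10\sqrt q$, and that by \eqref{eqpoints} negative
values of $t(X)$ correspond to many points.

\begin{theorem}\label{thdefect}
There are an absolute constant $B$, and for each $\epsilon>0$ a
constant $B_\epsilon$, such that the following hold for every prime
power $q$ prime to $6$.
\begin{enumerate}
\item Some smooth cubic threefold $X/\F_q$ has
$|t(X)|\ge10\sqrt q-B$.
\item If $q$ is a square, then some smooth cubic threefold $X/\F_q$ has
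$-t(X)\ge10\sqrt q-B$.
\item For each choice of sign, some smooth cubic threefold $X/\F_q$ has
\[
\pm t(X)\ge10\sqrt q-B_\epsilon\,q^{1/6+\epsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The Fermat cubic is smooth, so by enlarging the constants we may
assume that $q$ is large.

Let $t\neq t'$ be positive admissible integers. Choose curves of these
traces as in Lemma \ref{lemsupply}. They have different $j$-invariants,
so they give elements $\xi,\xi'$ which are not proportional. If
$\theta$ is attached to either curve, then $\im(\xi\theta)$ and
$\im(\xi'\theta)$ are not both zero. Proposition \ref{proptwist}
therefore gives a smooth $X$ such that $J(X)$ is isogenous to a twist
of $E^3\times E'^2$, with $t(E),t(E')\in\{t,t'\}$. Taking $t$ and $t'$
within $200$ of $2\sqrt q$ proves (a). For (b), carry this out over the
field with $\sqrt q$ elements, with $t,t'\le200$. Over $\F_q$ the twist
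disappears, and each elliptic factor has trace at most
$200^2-2\sqrt q$.

For (c) we may assume $\epsilon<1/6$. Put $H=q^{1/6+\epsilon}$. There
are $\gg H$ admissible integers $t$ between $2\sqrt q-2H$ and
$2\sqrt q-H$, and each satisfies $4q-t^2\gg H\sqrt q$. By Lemma
\ref{lemsupply}, with $\eta$ small enough, the number of $j$-invariants
of admissible curves with these traces is
\[
\gg H(H\sqrt q)^{1/2-\eta}\gg q^{1/2+\epsilon}.
\]
Lemma \ref{lemparam} turns these curves into a set $\Xi$ of elements
$\xi$ and a set $\Theta$ of elements $\theta$, each consisting of
$n\gg q^{1/2+\epsilon}$ pairwise nonproportional elements of $R$.

The pairing $\im(\xi\theta)$ on $R$ is nondegenerate. Let $\xi$ and
$\theta$ run through full sets of representatives for the $q+1$ lines
in $R$, containing $\Xi$ and $\Theta$ respectively. The matrix
$M=(\chi(\im(\xi\theta)))$ is Paley's conference matrix. It satisfies
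$MM^{\mathsf T}=qI$, because $\sum_{\PP^1(k)}\chi(ll')=0$ for
independent linear forms $l$ and $l'$. Hence
\[
\Big|\sum_{\xi\in\Xi,\ \theta\in\Theta}
\chi\big(6\im(\xi)\im(\theta)\im(\xi\theta)\big)\Big|\le n\sqrt q .
\]
At most $n$ of the $n^2$ terms vanish, and $n-1>\sqrt q$ for large $q$.
So $\chi(\kappa)$ takes both of the values $\pm1$ on $\Xi\times\Theta$.
For each sign, Proposition \ref{proptwist} now gives an $X$ with
$\pm t(X)\ge10\sqrt q-10H$.
\end{proof}

\begin{remark}\label{remsign}
The class of $\kappa$ plays the part of Serre's twisting obstruction
for curves of genus three \cite{lauter}. To prescribe the sign in
Theorem \ref{thdefect}(a) by this method, one would have to show that
$\chi(\kappa)$ takes both signs as $E$ and $E'$ range over boundedly
many nearly extremal isogeny classes. These classes contain only about
$q^{1/4}$ curves, which is too few for the estimate above.
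\end{remark}

\end{document}
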